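\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Form}{\mathsf{Form}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\ol}{\overline}

\title{Dual Pairs and 2-Conservativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Shulman's 2-conservativity theorem: the universal functor from a polycategory to a $\ast$-autonomous category, subject to preserving any chosen tensors, cotensors, limits and colimits, is fully faithful.
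In particular, a closed symmetric monoidal category embeds fully in its free $\ast$-autonomous extension, and likewise for the other $\{\mathbf 0,\top\}$-free fragments of multiplicative-additive linear logic.

The proof uses one construction, modelled on nondegenerate dual pairs of vector spaces, and one lemma that recognizes all of its connectives.
It needs no tensor product of modules, and hence neither Day convolution nor a reflection theorem.
\end{abstract}

\section{Introduction}

A classical linear proof of an intuitionistic sequent may pass through formulas with no intuitionistic meaning.
Schellinx~\cite{schellinx} showed that such detours prove no new sequents unless both $\mathbf 0$ and $\multimap$ are present.
Shulman~\cite{shulman} showed that, without the additive units, they also produce no new proofs and no new equations between proofs.
He calls this \emph{2-conservativity}, and derives it from a general theorem~\cite[Theorem~10.1 and the end of \S10]{shulman}: given a polycategory $\cP$ with some chosen tensors, cotensors, limits and colimits, the universal functor $\Phi:\cP\to\cD$ that preserves them and has $\ast$-autonomous codomain is fully faithful.
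Our purpose is to prove this general theorem more simply.

The standard route to such results, due to Lafont~\cite{lafont}, is to factor $\Phi$ as a full embedding $\cP\to\cG$ followed by a structure-preserving functor $\cG\to\cD$.
All the work lies in finding $\cG$, and Shulman builds it in three layers.
First, he makes the $\cP$-modules that respect the chosen structure into a closed monoidal category, using Day convolution, a small object argument and Day's reflection theorem.
Second, he applies the Chu construction to obtain a version of Hyland's envelope~\cite{hyland}.
Third, he joins the envelope to $\cD$ by a generalization of double gluing~\cite{hs}, defined as a comma object of poly double categories.
The connectives of the result are given by limit formulas, which must then be computed on representable modules.
We know of no other proof of the general theorem.
The linearly distributive case was obtained syntactically in~\cite{bcst}, while the arguments of~\cite{hasegawa,hs} for the closed monoidal case have a gap described in~\cite[\S10]{shulman}.

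Our observation is that this machinery becomes unnecessary if one keeps only the objects whose pairing is \emph{nondegenerate}.
In a Chu construction, a morphism carries its transposes as extra data.
To map out of a tensor product one must supply these data, and that calls for a tensor product of modules with a universal property.
When pairings are nondegenerate, having transposes is merely a property, and a property can be checked on generators.

The model is the theory of dual pairs of vector spaces~\cite{mackey}, abstracted by Barr~\cite{barr} as the separated extensional Chu category.
Given dual pairs $(X^+,X^-)$ and $(Y^+,Y^-)$, let $W^-$ be the space of bilinear forms on $X^+\times Y^+$ whose partial evaluations lie in $X^-$ and $Y^-$.
Let $W^+$ be the span of the evaluation functionals in the dual of $W^-$.
Then $(W^+,W^-)$ is the tensor product of the two pairs, although no vector spaces were tensored.
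We will see that this recipe works for $\cP$-modules lying over $\cD$, and that it only requires modules to be closed under limits.
It produces every connective at once, including limits and colimits.
Moreover, the lemma that verifies it also shows that the embedding of $\cP$ preserves the chosen structure.

Thus we retain Lafont's closing argument, the modules of Hyland and Shulman, and the idea of gluing.
Indeed, our $\cG$ can be identified with a full sub-polycategory of Shulman's gluing category.
What is new is the direct construction of its connectives, which replaces all three layers above.
We use no result of~\cite{barr,hyland,hs,shulman}, and assume only the usual dictionary between structured categories and polycategories.
Shulman's embedding theorems are not needed as a preliminary step; they are the case of the construction in which $\cD$ is terminal.

\section{Universal Cocones in Polycategories}
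\label{sec:cocones}

We begin by putting all the connectives into one format, following~\cite{bz,lnl}.\footnote{Polycategories and multicategories are always symmetric and locally small. We leave permutations of lists implicit.}
A \textbf{signed object} of a polycategory $\cQ$ is an object $A$ or a formal symbol $\ol A$, and we put $\ol{\ol A}=A$.
A \textbf{context} is a finite list of signed objects.
We write $\cQ(\Gamma)$ for the set of morphisms whose inputs are the unbarred entries of $\Gamma$ and whose outputs are the barred ones.
Identities are then elements $1_A=1_{\ol A}\in\cQ(A,\ol A)$, and composition becomes a symmetric operation, the \textbf{cut}
\[ f\cdot g=g\cdot f\in\cQ(\Gamma,\Delta) \qquad\text{of } f\in\cQ(\Gamma,A) \text{ and } g\in\cQ(\Delta,\ol A). \]
Apart from equivariance, the polycategory axioms say exactly that identities are units for cut, and that cuts against two different entries of a morphism can be made in either order.

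For a signed object $A$, a \textbf{term} $\Delta\to A$ is an element of $\cQ(\Delta,\ol A)$.
A \textbf{substitution} $c:\Delta\to(A_1,\dots,A_n)$ is a distribution of the entries of $\Delta$ among possibly empty sublists $\Delta_1,\dots,\Delta_n$, together with terms $\Delta_k\to A_k$.
For $f\in\cQ(A_1,\dots,A_n,\Theta)$, we write $f\circ c\in\cQ(\Delta,\Theta)$ for the result of cutting $f$ against all these terms.
Contexts and substitutions form a category, on which concatenation is functorial.
The presheaf represented by a one-entry context $A$ is $\cQ(-,\ol A)$.

\begin{defn}
A \textbf{cocone} in $\cQ$ is a cocone $\eta_i:\Gamma_i\to A$ on a small diagram of contexts and substitutions, whose vertex is a single signed object.
It is \textbf{universal} if the induced map
\begin{equation}\label{eq:univ}
\cQ(A,\Theta)\longrightarrow\lim\nolimits_i\cQ(\Gamma_i,\Theta)
\end{equation}
is a bijection for every context $\Theta$.
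A functor \textbf{preserves} a universal cocone if its image is universal.
\end{defn}

Two universal cocones on the same diagram, with vertices of the same sign, are isomorphic by the usual argument.
By a \textbf{connective} we mean one of the following kinds of universal cocone, where $A$, $B$ and $A_i$ are unbarred:
\[
\begin{array}{ll@{\qquad\quad}ll}
\text{tensor} & (A,B)\to A\otimes B & \text{cotensor} & (\ol A,\ol B)\to\ol{A\parr B}\\[2pt]
\text{unit} & ()\to\mathbf 1 & \text{counit} & ()\to\ol{\bot}\\[2pt]
\text{dual} & (A)\to\ol{A^*} & \text{hom} & (A,\ol B)\to\ol{A\multimap B}\\[2pt]
\text{colimit} & (A_i)\to\operatorname{colim}_i A_i & \text{limit} & (\ol{A_i})\to\ol{\lim_i A_i}.
\end{array}
\]
In the first three rows the diagram is a single context.
In the last row there is one connective for each shape of diagram.
For a collection $\LL$ of connectives, an \textbf{$\LL$-category} is a polycategory in which all their instances exist, and an \textbf{$\LL$-functor} is a functor that preserves them.

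We adopt the same dictionary as~\cite{shulman}; see~\cite{bz,cs,hermida}.
Linearly distributive categories are the polycategories with $\otimes,\mathbf 1,\parr,\bot$, and $\ast$-autonomous categories are those that also have duals.
A multicategory is a polycategory in which $\cQ(\Gamma)$ is empty unless $\Gamma$ has exactly one barred entry.
Its \emph{multicategorical} tensors, unit, homs, limits and colimits are defined by requiring~\eqref{eq:univ} to be bijective only when $(A,\Theta)$ has exactly one barred entry.
Closed symmetric monoidal categories are the multicategories with $\otimes,\mathbf 1,\multimap$ in this sense, and their ordinary limits and colimits are multicategorical.
In each case, the strong structure-preserving functors are the polycategory functors that preserve these universal properties.

\begin{lem}\label{lem:multi}
In a multicategory, multicategorical tensors, units, homs, and nonempty limits and colimits are universal cocones.
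\end{lem}
\begin{proof}
In each case, every $\Gamma_i$ has as many barred entries as the vertex $A$.
So if $(A,\Theta)$ does not have exactly one barred entry, then $\cQ(A,\Theta)$ and all the $\cQ(\Gamma_i,\Theta)$ are empty.
The diagram is nonempty, so the limit in~\eqref{eq:univ} is empty too.
\end{proof}

\section{Modules and Forms}
\label{sec:modules}

Fix a small polycategory $\cP$, a collection $\cJ$ of universal cocones in $\cP$, and a functor of polycategories $F:\cP\to\cD$ that preserves them.
The following notion is essentially that of~\cite[\S\S6--7]{shulman}.

\begin{defn}
A \textbf{module} is a presheaf $U$ on the category of contexts of $\cP$ such that $U(A,\Theta)\to\lim_i U(\Gamma_i,\Theta)$ is bijective for every cocone $\Gamma_i\to A$ in $\cJ$ and every $\Theta$.
\end{defn}

By hypothesis, $\cP(-,\Delta)$ and $\cD(F-,\Xi)$ are modules, for any contexts $\Delta$ of $\cP$ and $\Xi$ of $\cD$.
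If $U$ is a module, so is $U(-,\Delta)$.
Since limits commute with limits, a pointwise limit of modules is a module.
In particular, intersections of submodules are submodules, as are their preimages under natural maps between modules.
Hence any set of elements of a module \textbf{generates} a least submodule.
This is all we need to know about modules.

Let $R$ be a signed object of $\cD$.
A \textbf{module over $R$} is a module $U$ with a natural map $U\to\cD(F-,\ol R)$.
Thus each $u\in U(\Delta)$ has an underlying term $|u|:F\Delta\to R$.
Given modules $\vec U=(U_1,\dots,U_n)$ over $\vec R=(R_1,\dots,R_n)$, we write $u\in\vec U(\Delta)$ for a tuple of elements $u_k\in U_k(\Delta_k)$ with $\Delta=(\Delta_1,\dots,\Delta_n)$.
Such a tuple has an underlying substitution $|u|:F\Delta\to\vec R$.

\begin{defn}
A \textbf{form} $f$ on $\vec U$ in context $\Gamma$ consists of an \textbf{underlying morphism} $|f|\in\cD(F\Gamma,\vec R)$ and \textbf{values} $f(u)\in\cP(\Gamma,\Delta)$, one for each tuple $u\in\vec U(\Delta)$, that are natural in each $u_k$ and satisfy
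\begin{equation}\label{eq:form}
F(f(u))=|f|\circ|u|.
\end{equation}
\end{defn}

Substitution into $\Gamma$ makes the forms on $\vec U$ into a presheaf $\Form(\vec U)$.
It is a module, because it is cut out of $\cD(F-,\vec R)\times\prod_u\cP(-,\Delta)$ by equations between natural maps into modules.
For a single module $U$ over $R$, the map $f\mapsto|f|$ makes $\Form(U)$ a module over $\ol R$.

If $f$ is a form on $(\vec U,\vec V)$ in context $\Gamma$, and $v\in\vec V(\Delta)$, the \textbf{partial evaluation} $f(-,v)$ is the form on $\vec U$ in context $(\Gamma,\Delta)$ with values $f(u,v)$ and underlying morphism $|f|\circ|v|$.
It is natural in both $f$ and $v$.

\section{Dual Pairs}
\label{sec:pairs}

\begin{defn}
A \textbf{dual pair} $X$ over a signed object $R=|X|$ of $\cD$ consists of a module $X^+$ over $R$, a module $X^-$ over $\ol R$, and a form $\langle-,-\rangle$ on $(X^+,X^-)$ in the empty context with underlying morphism $1_R$, such that the partial evaluation maps
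\[ X^+\to\Form(X^-) \qquad\text{and}\qquad X^-\to\Form(X^+) \]
are injective.
Exchanging $X^+$ and $X^-$ gives a dual pair $\ol X$ over $\ol R$.
\end{defn}

These two injections preserve underlying morphisms, and we treat them as inclusions of submodules.
Thus $\langle x,x'\rangle=x(x')=x'(x)$.

\begin{defn}
Let $\vec X=(X_1,\dots,X_n)$ be a list of dual pairs.
A form $f$ on $\vec X^+=(X_1^+,\dots,X_n^+)$ is \textbf{admissible in $X_k$} if fixing all its other arguments always gives an element of $X_k^-\subseteq\Form(X_k^+)$.
It is \textbf{admissible} if this holds for every $k$.
\end{defn}

The admissible forms are an intersection of preimages of submodules, so they constitute a submodule $\Adm(\vec X)\subseteq\Form(\vec X^+)$.
Partial evaluations of admissible forms are admissible, and for a single pair we have $\Adm(X)=X^-$.

Let the objects of $\cG$ be the dual pairs over unbarred objects of $\cD$.
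Using $X\mapsto\ol X$, we identify the signed objects of $\cG$ with arbitrary dual pairs.
Let $\cG(\vec X)$ be the set of admissible forms on $\vec X^+$ in the empty context.
A term $g:\vec Y\to Z$, that is, an element of $\cG(\vec Y,\ol Z)$, then acts naturally on tuples $y\in\vec Y^+(\Delta)$ by
\[ g_*y=g(y,-)\in Z^+(\Delta), \qquad\text{so that}\qquad |g_*y|=|g|\circ|y|. \]

\begin{thm}\label{thm:poly}
$\cG$ is a polycategory, and $X\mapsto|X|$, $f\mapsto|f|$ is a functor $\pi:\cG\to\cD$.
\end{thm}
\begin{proof}
Let $f\in\Adm(\vec X,Z)$, in any context, and let $g\in\cG(\vec Y,\ol Z)$.
Define a form $f\cdot g$ by $|f\cdot g|=|f|\cdot|g|$ and
\[ (f\cdot g)(x,y)=f(x,g_*y)=\big\langle g(y,-),f(x,-)\big\rangle=g(y,f(x,-)). \]
It inherits naturality and~\eqref{eq:form} from $f$.
Comparing values and underlying morphisms gives equalities of forms
\begin{equation}\label{eq:cut}
(f\cdot g)(-,y)=f(-,g_*y) \qquad\text{and}\qquad (f\cdot g)(x,-)=g(-,f(x,-)).
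\end{equation}
The right-hand sides are admissible, so $f\cdot g$ is admissible.

When $f$ has empty context, this defines a symmetric and equivariant cut in $\cG$.
The pairing of $Z$ is an admissible form that acts on $Z^+$ as the identity, so it is a unit for cut.
If $g$ and $h$ are cut against different entries of $f$, then both orders give the values $f(x,g_*y,h_*z)$, and the underlying morphisms agree because $\cD$ is a polycategory.
Finally, $\pi$ preserves identities and cuts by definition.
\end{proof}

A substitution $c:\vec Y\to\vec X$ in $\cG$ acts on tuples term by term, and $(c\circ c')_*=c_*c'_*$ by~\eqref{eq:cut}.
Since the proof allowed $f$ to have any context, $c$ also induces a map of modules
\[ \Adm(\vec X)\to\Adm(\vec Y),\qquad (f\circ c)(y)=f(c_*y),\qquad |f\circ c|=|f|\circ|c|, \]
and this is functorial in $c$.

\section{Lifting Universal Cocones}
\label{sec:lifting}

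The next lemma is the heart of the proof.
Its condition (c) asks only for generators of $W^+$, where a Chu construction would ask for a universal property.

\begin{lem}\label{lem:key}
A cocone $\eta_i:\vec X_i\to W$ in $\cG$ is universal provided that
\begin{itemize}
\item[\textup{(a)}] its image in $\cD$ is universal,
\item[\textup{(b)}] the map $W^-=\Adm(W)\to\lim_i\Adm(\vec X_i)$ induced by the $\eta_i$ is an isomorphism, and
\item[\textup{(c)}] the elements $(\eta_i)_*x$, for all $i$ and all tuples $x$ of $\vec X_i^+$, generate $W^+$.
\end{itemize}
\end{lem}
\begin{proof}
Let $f_i\in\cG(\vec X_i,\vec Z)$ be a compatible family.
We seek a unique $f\in\cG(W,\vec Z)$ with $f\circ\eta_i=f_i$ for all $i$.

By (a), there is a unique $d\in\cD(|W|,|\vec Z|)$ with $d\circ|\eta_i|=|f_i|$.
For each $z\in\vec Z^+(\Delta)$, the forms $f_i(-,z)$ are admissible and compatible.
So by (b) there is a unique $h(z)\in W^-(\Delta)$ with $h(z)\circ\eta_i=f_i(-,z)$.
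Any solution $f$ must have $|f|=d$ and $f(-,z)=h(z)$, which proves uniqueness.

For existence, note that $h(z)$ is natural in $z$ by its uniqueness.
Also $|h(z)|=d\circ|z|$ by (a), since both sides give $|f_i|\circ|z|$ when composed with $|\eta_i|$.
Therefore $|f|=d$ and $f(w,z)=h(z)(w)$ define a form with $f(-,z)=h(z)$.
In particular, $f$ is admissible in $W$.
Comparing values and underlying morphisms, we also have
\begin{equation}\label{eq:restrict}
f((\eta_i)_*x,-)=f_i(x,-).
\end{equation}
Now consider the map of modules $W^+\to\Form(\vec Z^+)$ given by $w\mapsto f(w,-)$.
The preimage of $\Adm(\vec Z)$ is a submodule, which contains every $(\eta_i)_*x$ by~\eqref{eq:restrict}.
By (c) it is all of $W^+$, so $f$ is admissible in the entries of $\vec Z$ as well.
Finally, $f\circ\eta_i=f_i$ by~\eqref{eq:restrict} and the choice of $d$.
\end{proof}

To construct connectives, we take (b) and (c) as the definition of $W$.

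\begin{thm}\label{thm:lift}
Let $(\vec X_i)$ be a small diagram of contexts in $\cG$.
Every universal cocone $e_i:|\vec X_i|\to R$ in $\cD$ is the image of a universal cocone $\eta_i:\vec X_i\to W$ in $\cG$.
Consequently, if $\cD$ is an $\LL$-category, then so is $\cG$, and $\pi$ is an $\LL$-functor.
\end{thm}
\begin{proof}
Put $W^-=\lim_i\Adm(\vec X_i)$.
For $t=(t_i)\in W^-(\Gamma)$, let $|t|\in\cD(F\Gamma,R)$ be the unique morphism with $|t|\circ e_i=|t_i|$ for all $i$.
This makes $W^-$ a module over $\ol R$.
Define a form $\eta_i$ on $(\vec X_i^+,W^-)$, in the empty context, by
\[ |\eta_i|=e_i \qquad\text{and}\qquad \eta_i(x,t)=t_i(x). \]
Condition~\eqref{eq:form} holds because $F(t_i(x))=|t_i|\circ|x|=|t|\circ e_i\circ|x|$.
Note that $\eta_i(-,t)=t_i$.

Let $W^+\subseteq\Form(W^-)$ be the submodule generated by all the forms $\eta_i(x,-)$.
It is a module over $R$, and $\langle w,t\rangle=w(t)$ is a form with underlying morphism $1_R$.
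The induced map $W^+\to\Form(W^-)$ is the inclusion.
The map $W^-\to\Form(W^+)$ is also injective: the form $\langle-,t\rangle$ determines $|t|$, hence every $|t_i|$, and it determines every value $t_i(x)=\langle\eta_i(x,-),t\rangle$.
So $W$ is a dual pair over $R$.

Since $\eta_i(x,-)\in W^+$ and $\eta_i(-,t)=t_i$ is admissible, $\eta_i$ is a term $\vec X_i\to W$ of $\cG$.
These terms form a cocone, since for an arrow $c:\vec X_i\to\vec X_j$ of the diagram we have $e_j\circ|c|=e_i$ and $t_j(c_*x)=t_i(x)$.
Conditions (a) and (c) of Lemma~\ref{lem:key} hold by construction.
The map in (b) is the identity, because $t\circ\eta_i=\eta_i(-,t)=t_i$.
Thus the cocone is universal.

For the last claim, every instance in $\cG$ of a connective in $\LL$ can be obtained by such a lift.
Any other universal cocone for the same instance is isomorphic to the lift, so $\pi$ preserves it too.
\end{proof}

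\section{Preserving Universal Cocones}
\label{sec:yoneda}

For a signed object $A$ of $\cP$, put
\[ (\yo A)^+=\cP(-,\ol A) \qquad\text{and}\qquad (\yo A)^-=\cP(-,A). \]
The functor $F$ makes these into modules over $FA$ and $\ol{FA}$, and we pair them by the cut of $\cP$.

\begin{thm}\label{thm:yoneda}
This defines a fully faithful functor $\yo:\cP\to\cG$ that preserves $\cJ$ and satisfies $\pi\yo=F$.
\end{thm}
\begin{proof}
Let $\Theta=(A_1,\dots,A_n)$.
Each $p\in\cP(\Gamma,\Theta)$ gives a form $\yo p$ on $(\yo\Theta)^+$ in context $\Gamma$, with $|\yo p|=Fp$ and $(\yo p)(a)=p\circ a$.
We recover $p$ as the value of $\yo p$ at the identities.
Conversely, let $f$ be any form on $(\yo\Theta)^+$, and put $p=f(1_{A_1},\dots,1_{A_n})$.
Then $f(a)=p\circ a$ by naturality, and $|f|=Fp$ by~\eqref{eq:form}.
So we have a Yoneda isomorphism
\begin{equation}\label{eq:yoneda}
\cP(-,\Theta)\cong\Form((\yo\Theta)^+).
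\end{equation}
For $\Theta=(A)$ and $\Theta=(\ol A)$, this says that both partial evaluation maps of $\yo A$ are bijective.
Hence $\yo A$ is a dual pair, with $\ol{\yo A}=\yo\ol A$, and every form on $(\yo\Theta)^+$ is admissible.
The form $\yo 1_A$ is the pairing, and $(\yo q)_*a=q\circ a$ for any term $q$, so $\yo$ preserves identities and cuts.
It is fully faithful by~\eqref{eq:yoneda} in the empty context, and $\pi\yo=F$ by definition.

Now let $\eta_i:\Gamma_i\to A$ belong to $\cJ$; we apply Lemma~\ref{lem:key} to its image.
Condition (a) holds because $F$ preserves $\cJ$.
By~\eqref{eq:yoneda}, condition (b) is the universality of $\eta$ in $\cP$.
For (c), let $S\subseteq\cP(-,\ol A)$ be a submodule containing the elements $(\yo\eta_i)_*(1,\dots,1)=\eta_i$.
They are a compatible family and $S$ is a module, so some $s\in S(A)$ satisfies $s\circ\eta_i=\eta_i$ for all $i$.
Universality of $\eta$ forces $s=1_A$.
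Hence $S$ contains $1_A\circ a=a$ for every term $a:\Delta\to A$, as required.
\end{proof}

In passing, we recover the embedding theorems of~\cite[\S\S6--7]{shulman}.

\begin{cor}
Every small polycategory has a fully faithful functor to a complete and cocomplete $\ast$-autonomous category that preserves all its universal cocones.
For a closed symmetric monoidal category, this functor is strong monoidal and closed, and preserves all nonempty limits and colimits.
\end{cor}
\begin{proof}
Let $\cJ$ consist of all universal cocones; we never required it to be small.
Let $\cD$ be the terminal polycategory, which has all connectives and in which every cocone is universal.
Apply Theorems~\ref{thm:lift} and~\ref{thm:yoneda}, and Lemma~\ref{lem:multi}.
\end{proof}

\section{2-Conservativity}
\label{sec:conservativity}

A functor $\Phi:\cP\to\cD$ is \textbf{universal from $(\cP,\cJ)$ to an $\LL$-category} if $\cD$ is an $\LL$-category, $\Phi$ preserves $\cJ$, and every $\cJ$-preserving functor from $\cP$ to an $\LL$-category $\cQ$ is isomorphic to $H\Phi$ for an $\LL$-functor $H:\cD\to\cQ$ that is unique up to isomorphism.\footnote{As in~\cite{shulman}, we allow $\cQ$ to be large. If $\LL$ is a set, one can work with small $\LL$-categories only: in the proof below, replace $\cG$ by the small full sub-polycategory obtained by closing the image of $\yo$ under chosen lifts from Theorem~\ref{thm:lift}.}

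\begin{thm}\label{thm:main}
Let $\cP$ be a small polycategory, $\cJ$ any collection of universal cocones in $\cP$, and $\LL$ any collection of connectives.
A universal functor $\Phi:\cP\to\cD$ from $(\cP,\cJ)$ to an $\LL$-category is fully faithful.
\end{thm}
\begin{proof}
This is Lafont's argument.
Construct $\cG$ from $F=\Phi$.
By Theorem~\ref{thm:lift}, $\cG$ is an $\LL$-category and $\pi$ is an $\LL$-functor.
By Theorem~\ref{thm:yoneda}, $\yo$ preserves $\cJ$, so $\yo\cong H\Phi$ for some $\LL$-functor $H:\cD\to\cG$.
Then $\pi H\Phi\cong\pi\yo=\Phi$, so uniqueness gives $\pi H\cong 1_{\cD}$.
In particular, $H$ is faithful.
For each context $\Gamma$, the composite
\[ \cP(\Gamma)\xrightarrow{\ \Phi\ }\cD(\Phi\Gamma)\xrightarrow{\ H\ }\cG(H\Phi\Gamma) \]
is bijective, since $\yo$ is fully faithful.
Its second factor is injective, so its first factor is bijective.
\end{proof}

Taking $\LL=\{\otimes,\mathbf 1,\parr,\bot,(-)^*\}$ gives~\cite[Theorem~10.1]{shulman}, together with its extension to chosen limits and colimits.
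The consequences for linear logic follow by choosing $\cP$, $\cJ$ and $\LL$.

\begin{cor}
For a small closed symmetric monoidal category $\cC$, the universal strong symmetric monoidal closed functor to a $\ast$-autonomous category is fully faithful.
This remains true for the functor that is universal among those also preserving a chosen family of nonempty limits and colimits.
More generally, a small multicategory with any subset of the connectives $\otimes,\mathbf 1,\multimap,\&,\oplus$ embeds fully in the $\LL$-category that it freely generates, for any $\LL$ containing that subset.
\end{cor}
\begin{proof}
Let $\cP$ be the given multicategory, and let $\cJ$ consist of all the tensors, units, homs, limits and colimits to be preserved; here $\&$ and $\oplus$ are binary products and coproducts.
These are universal cocones by Lemma~\ref{lem:multi}.
Under the dictionary of \S\ref{sec:cocones}, the functor in question is universal from $(\cP,\cJ)$, so Theorem~\ref{thm:main} applies.
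\end{proof}

As in~\cite{shulman}, this is full faithfulness for polycategories.
It includes the statement that every morphism of $\cD$ between lists of objects from $\cC$ has exactly one output.

\begin{cor}
If $\LL'\subseteq\LL$, every small $\LL'$-category embeds fully in the $\LL$-category that it freely generates.
In particular, a small linearly distributive category embeds fully in its free $\ast$-autonomous extension.
\end{cor}
\begin{proof}
In Theorem~\ref{thm:main}, let $\cJ$ consist of all instances of the connectives in $\LL'$.
\end{proof}

\end{document}
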